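\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conc}{{}^{\frown}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An explicit extremely non-complex $C(K)$ space]
{An explicit extremely non-complex $\boldsymbol{C(K)}$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Koszmider,
Mart\'{\i}n and Mer\'{\i} that there are infinite-dimensional real
spaces $C(K)$ on which every operator $T$ satisfies
$\|\Id+T^2\|=1+\|T^2\|$. The proof does not use spaces with few
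operators. Our $K$ is the Stone--\v{C}ech compactification of an
explicit tree, and the same space $C(K)$ contains $1$-complemented
isometric copies of both $\ell_\infty$ and $C(2^\omega)$. The method
also gives an example in which $K$ is a separable compact line.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real, and all operators are linear
and bounded. The algebra of operators on $X$ is denoted by $L(X)$. For
a Tychonoff space $\Omega$, we write $C_b(\Omega)$ for the space of
bounded continuous functions with the supremum norm. It is isometric
to $C(\beta\Omega)$.

Our purpose is to give an elementary construction of spaces with the
following property, introduced in \cite{KMM}.

\begin{definition}
A Banach space $X$ is \emph{extremely non-complex} if each
$T\in L(X)$ satisfies
\begin{equation}\label{eq:square}\tag{sDE}
\|\Id+T^2\|=1+\|T^2\|.
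\end{equation}
\end{definition}

A complex structure on $X$ is an operator whose square is $-\Id$, and
\eqref{eq:square} keeps every square as far from $-\Id$ as the triangle
inequality permits. The real line has this property, and V.~Kadets,
M.~Mart\'{\i}n and J.~Mer\'{\i} \cite[Question~4.11]{KaMM} asked for
other examples. P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i}
\cite{KMM} found infinitely many nonisomorphic ones of the form $C(K)$,
among them one with a complemented copy of $C(2^\omega)$ and another
with a $1$-complemented isometric copy of $\ell_\infty$. We obtain all
these statements from a single construction, in ZFC.

\begin{theorem}\label{thm-main}
There is a compact Hausdorff space $K$ such that $C(K)$ is extremely
non-complex and contains $1$-complemented isometric copies of
$\ell_\infty$ and of $C(2^\omega)$. The density of $C(K)$ can be made
arbitrarily large, so there are infinitely many pairwise nonisomorphic
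such spaces.
\end{theorem}

Let us compare our approach with the earlier one. An operator $T$ on
$C(K)$ is a \emph{weak multiplier} if $T^*=g\Id+S$, where $S$ is weakly
compact and $g$ is a function on $K$ integrable for each Radon measure.
It is shown in \cite{KMM} that weak multipliers satisfy
\eqref{eq:square} when $K$ is perfect. The hard part is to find a
perfect $K$ for which there are no other operators. This is taken from
the constructions of P.~Koszmider \cite{Kos} and G.~Plebanek
\cite{Ple}, which are delicate transfinite inductions. To accommodate
$C(2^\omega)$ and $\ell_\infty$, the first of them is modified in
\cite{KMM}, and operators are then studied on two different
compactifications of a union of the resulting spaces. The examples in
\cite{KMM2} also start from spaces with few operators, as does every
existence proof known to us.

We replace this machinery by a local argument. In
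section~\ref{sec:condition} we show that, for zero-dimensional
$\Omega$, the equality \eqref{eq:square} can fail on $C_b(\Omega)$ only
if there is a nonempty clopen set $V$ such that $C_b(V)$ is isomorphic
to a complemented subspace of $C_b(\Omega\setminus V)$. In
section~\ref{sec:tree} we exclude this by placing in every $V$ a point
whose character is shared by no other point. These two sections contain
the whole proof of Theorem~\ref{thm-main}. They use no measures, no
weak compactness and no enumeration of operators.
Section~\ref{sec:further} is a supplement: it gives an example inside
$\ell_\infty$, and a short proof of the result on weak multipliers
quoted above.

Several of the ingredients are borrowed. The last step in the proof of
Proposition~\ref{prop-condition} is a form of D.~Werner's criterion
\cite[Lemma~3]{Wer} for the Daugavet equation $\|\Id+S\|=1+\|S\|$. The
proposition is close in spirit to the theorem of L.~Weis and D.~Werner
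\cite{WW} that, for $K$ perfect and metrizable, an operator failing
this equation fixes a copy of $C(K)$. The splitting of $T^2$ along a
clopen set appears in \cite[Section~4]{KMM}. Distinguishing points by
their cofinalities is the idea behind the rigid Boolean algebras of
B.~J\'onsson \cite{Jon} and L.~Rieger \cite{Rie}, and related
topologies on trees of sequences go back to \cite{AF}.
Lemma~\ref{lemma-noproj} is classical.

\section{A sufficient condition: clopen pieces}\label{sec:condition}

In this section $\Omega$ is a nonempty Hausdorff space with a base of
clopen sets. For clopen $V\subseteq\Omega$, we identify $C_b(V)$ with
the functions in $C_b(\Omega)$ vanishing off $V$, and we put
$P_Vf=\chi_Vf$. For $T\in L(C_b(\Omega))$, let $T_V\in L(C_b(V))$ be
the restriction of $P_VT$ to $C_b(V)$.

\begin{prop}\label{prop-condition}
Suppose that there is no nonempty clopen set $V\subseteq\Omega$ for
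which $C_b(V)$ is isomorphic to a complemented subspace of
$C_b(\Omega\setminus V)$. Then $C_b(\Omega)$ is extremely non-complex.
\end{prop}

We first show that any operator is nearly scalar on a suitable clopen
set. The hypothesis of the proposition is not needed for this.

\begin{lemma}\label{lemma-local}
Let $T\in L(C_b(\Omega))$ and $\eps>0$. Every nonempty open set $U$
contains a nonempty clopen set $V$ such that
$\|T_V-\lambda\Id\|\leq\eps$ for some $\lambda\in\R$ with
$|\lambda|\leq\|T\|$.
\end{lemma}

\begin{proof}
Let $m$ be the infimum of $\|T_W\|$ over the nonempty clopen sets
$W\subseteq U$, and fix such a set with $\|T_W\|<m+\eps/3$. We claim
that
\begin{equation}\label{eq:claim}
|Tf(x)|\leq\tfrac{\eps}{3}\|f\|
\qquad\text{if } f\in C_b(W),\ x\in W \text{ and } f(x)=0.
\end{equation}
By approximation and scaling, we may assume that $f$ vanishes near $x$
and that $\|f\|=1$. If \eqref{eq:claim} fails, then $x$ has a clopen
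neighborhood $N\subseteq W$ on which $f=0$ and $|Tf|>\eps/3$. For $g$
in the unit ball of $C_b(N)$ we have $\|g\pm f\|\leq1$, and so
$$
|Tg(y)|+\tfrac{\eps}{3}\leq\max_{\pm}|T(g\pm f)(y)|\leq\|T_W\|
\qquad(y\in N).
$$
Thus $\|T_N\|\leq\|T_W\|-\eps/3<m$, a contradiction.

Put $h=T\chi_W$. Applying \eqref{eq:claim} to $f-f(x)\chi_W$ gives
$$
|Tf(x)-h(x)f(x)|\leq\tfrac{2\eps}{3}\|f\|
\qquad\bigl(f\in C_b(W),\ x\in W\bigr).
$$
Let $\lambda$ be the value of $h$ at a point of $W$, and let
$V\subseteq W$ be a clopen neighborhood of that point on which
$|h-\lambda|\leq\eps/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-condition}]
Fix $T\in L(C_b(\Omega))$ and $\eps>0$, and write $S=T^2$. Choose $f$
in the unit ball and $x\in\Omega$ with $Sf(x)>\|S\|-\eps$. Replacing
$f$ by the constant $c=f(x)$ on a small clopen neighborhood of $x$, we
may assume that $f=c$ and $Sf>\|S\|-\eps$ on a nonempty open set $U$.

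The estimate in Lemma~\ref{lemma-local} persists when $V$ is made
smaller. Applying the lemma twice, we therefore get a nonempty clopen
set $V\subseteq U$ and $\lambda,\rho\in\R$ with
$$
\|T_V-\lambda\Id\|\leq\eps,\qquad \|S_V-\rho\Id\|\leq\eps,
\qquad |\lambda|\leq\|T\|.
$$
Consider the following operator on $C_b(V)$:
$$
R=S_V-(T_V)^2=P_V\,T\,P_{\Omega\setminus V}\,T|_{C_b(V)}.
$$
It factors through $C_b(\Omega\setminus V)$, so by hypothesis it is not
invertible. On the other hand,
$$
\|R-(\rho-\lambda^2)\Id\|\leq\delta,
\qquad\text{where }\delta=(1+2\|T\|)\eps.
$$
The Neumann series now forces $|\rho-\lambda^2|\leq\delta$. In
particular $\rho\geq-\delta$, and so $S\chi_V\geq-\delta-\eps$ on $V$.

Finally, $g=f+(1-c)\chi_V$ has norm one, and $0\leq1-c\leq2$. For
$y\in V$ we obtain
\begin{align*}
\|\Id+S\|\geq g(y)+Sg(y)&=1+Sf(y)+(1-c)\,S\chi_V(y)\\
&\geq1+\|S\|-\eps-2(\delta+\eps).
\end{align*}
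Letting $\eps\to0$ gives \eqref{eq:square}.
\end{proof}

\section{The main example: a tree of cardinals}\label{sec:tree}

We begin with two lemmas about an uncountable regular cardinal
$\kappa$. Recall that a subset of $\kappa$ is bounded exactly when it
has fewer than $\kappa$ elements. The functions with bounded support
form a closed subspace of $\ell_\infty(\kappa)$, which we denote by
$Z_\kappa$.

The first lemma goes back to A.~Pe\l czy\'nski and V.~Sudakov
\cite{PS}. The proof we include is R.~Whitley's argument for $c_0$
\cite{Whi}, with $\kappa$ in place of $\omega$.

\begin{lemma}\label{lemma-noproj}
The space $Z_\kappa$ is not complemented in $\ell_\infty(\kappa)$.
\end{lemma}

\begin{proof}
Take a maximal family of functions from $\kappa$ to $\kappa$, any two
of which agree only on a bounded set. It cannot be listed as
$\{h_\xi:\xi<\kappa\}$, since we could then add the function
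$\alpha\mapsto\sup_{\xi\leq\alpha}(h_\xi(\alpha)+1)$. Passing to graphs
and identifying $\kappa\times\kappa$ with $\kappa$, we get a family
$\mathcal{E}$ of more than $\kappa$ unbounded subsets of $\kappa$ with
bounded pairwise intersections.

Suppose that an operator $Q$ on $\ell_\infty(\kappa)$ has kernel
$Z_\kappa$. Distinct sets $E_1,\dots,E_n\in\mathcal{E}$ become disjoint
after a bounded set is removed, and this does not change $Q\chi_{E_i}$.
Hence $\sum_i|Q\chi_{E_i}(\alpha)|\leq\|Q\|$ for all $\alpha<\kappa$.
So, for each $\alpha$, only countably many $E\in\mathcal{E}$ satisfy
$Q\chi_E(\alpha)\neq0$. As $|\mathcal{E}|>\kappa$, some
$E\in\mathcal{E}$ has $Q\chi_E=0$, although $\chi_E\notin Z_\kappa$.
\end{proof}

The second lemma rests on the fact that limits along different regular
cardinals commute.

\begin{lemma}\label{lemma-extension}
Let $W$ be a topological space in which every point $x$ has a
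decreasing neighborhood base indexed by a regular cardinal
$\kappa_x\neq\kappa$. Then every operator
$B:Z_\kappa\longrightarrow C_b(W)$ extends to an operator
$\widetilde B:\ell_\infty(\kappa)\longrightarrow C_b(W)$.
\end{lemma}

\begin{proof}
Given $u\in\ell_\infty(\kappa)$, put $f_\alpha=B(u\chi_{[0,\alpha)})$
for $\alpha<\kappa$. If $\alpha_0<\dots<\alpha_n$, the functions
$u\chi_{[\alpha_{i-1},\alpha_i)}$ have disjoint supports, so
$$
\sum_{i=1}^n|f_{\alpha_i}(x)-f_{\alpha_{i-1}}(x)|\leq\|B\|\,\|u\|
\qquad(x\in W).
$$
Therefore $\widetilde Bu(x)=\lim_{\alpha<\kappa}f_\alpha(x)$ exists.
This defines an operator into $\ell_\infty(W)$ which extends $B$, and
it remains to see that $\widetilde Bu$ is continuous.

Fix $x\in W$, its base $(N_\beta)_{\beta<\kappa_x}$, and $\eps>0$. For
each $\alpha<\kappa$ choose $\beta(\alpha)<\kappa_x$ such that
$|f_\alpha-f_\alpha(x)|\leq\eps$ on $N_{\beta(\alpha)}$. If
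$\kappa<\kappa_x$, the map $\alpha\mapsto\beta(\alpha)$ is bounded. If
$\kappa>\kappa_x$, it is constant on an unbounded set. In both cases
there is $\gamma<\kappa_x$ with $\beta(\alpha)\leq\gamma$ for
unboundedly many $\alpha$. Taking the limit along these $\alpha$, we
get $|\widetilde Bu-\widetilde Bu(x)|\leq\eps$ on $N_\gamma$.
\end{proof}

We now define the space. Start with $D_0=\{\varnothing\}$. Given a set
$D_n$ of sequences of ordinals of length $n$, assign to each $t\in D_n$
an uncountable regular cardinal $\kappa_t$, never using the same
cardinal twice in the whole construction, and let
$$
D_{n+1}=\{t\conc\alpha\ :\ t\in D_n,\ \alpha<\kappa_t\}.
$$
Put $D=\bigcup_nD_n$. Let $\Gamma$ consist of $D$ together with the
sequences of length $\omega$ all of whose finite initial segments lie
in $D$. For $t\in D$ and $\beta<\kappa_t$, write
$$
[t]=\{x\in\Gamma\ :\ t\subseteq x\},\qquad
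N(t,\beta)=\{t\}\cup\bigcup_{\beta\leq\alpha<\kappa_t}[t\conc\alpha].
$$
In particular, $[t]=N(t,0)$. Any two of the sets $N(t,\beta)$ are
nested or disjoint, so they form a base for a topology on $\Gamma$.

These sets are also closed. Indeed, let $x\notin N(t,\beta)$. If $x$ is
a proper initial segment of $t$, then $N(x,\gamma)$ misses $N(t,\beta)$
for large $\gamma<\kappa_x$. Otherwise $[s]$ misses $N(t,\beta)$ for
some finite initial segment $s$ of $x$. Since the sets $[t]$ separate
points, $\Gamma$ is Hausdorff. Every nonempty open set contains a set
of the form $[t]$.

A point $t\in D$ has the decreasing neighborhood base
$(N(t,\beta))_{\beta<\kappa_t}$. An infinite sequence $x\in\Gamma$ has
the decreasing base $([x|n])_{n<\omega}$, and we put $\kappa_x=\omega$.
Thus
\begin{equation}\label{eq:distinct}
\kappa_x\neq\kappa_t\qquad(t\in D,\ x\in\Gamma\setminus\{t\}).
\end{equation}

\begin{theorem}\label{thm-tree}
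The space $C_b(\Gamma)$ is extremely non-complex.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition~\ref{prop-condition}. Given a
nonempty clopen set $V$, pick $t\in D$ with $[t]\subseteq V$ and put
$\kappa=\kappa_t$. Define $J:Z_\kappa\longrightarrow C_b(V)$ and
$H:C_b(V)\longrightarrow Z_\kappa$ by
$$
Ju=\sum_{\alpha<\kappa}u(\alpha)\chi_{[t\conc\alpha]}
\quad\text{(pointwise)},\qquad
Hf(\alpha)=f(t\conc\alpha)-f(t).
$$
The function $Ju$ vanishes on some $N(t,\beta)$, so it is locally
constant. The function $Hf$ tends to $0$ along $\kappa$, so it is
eventually $0$, because $\kappa$ has uncountable cofinality. Clearly
$HJ=\Id$.

If $C_b(V)$ were isomorphic to a complemented subspace of
$C_b(\Gamma\setminus V)$, we would therefore have operators
$B:Z_\kappa\longrightarrow C_b(\Gamma\setminus V)$ and
$A:C_b(\Gamma\setminus V)\longrightarrow Z_\kappa$ with $AB=\Id$. By
\eqref{eq:distinct}, Lemma~\ref{lemma-extension} applies to
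$W=\Gamma\setminus V$. Then $A\widetilde B$ would be a projection of
$\ell_\infty(\kappa)$ onto $Z_\kappa$, contrary to
Lemma~\ref{lemma-noproj}.
\end{proof}

The remaining assertions of the main theorem can be read off the tree.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $K=\beta\Gamma$. By Theorem~\ref{thm-tree}, $C(K)=C_b(\Gamma)$ is
extremely non-complex. To embed a space $Y$ as a $1$-complemented
isometric copy, it suffices to find operators
$J:Y\longrightarrow C_b(\Gamma)$ and $H:C_b(\Gamma)\longrightarrow Y$
of norm at most one with $HJ=\Id$. Write $\langle\alpha\rangle$ for the
sequence whose only term is $\alpha$.

For $Y=\ell_\infty$, take the pointwise sum
$Ju=\sum_{n<\omega}u(n)\chi_{[\langle n\rangle]}$ and
$Hf(n)=f(\langle n\rangle)$. The function $Ju$ is locally constant,
since it vanishes on $N(\varnothing,\omega)$.

For $Y=C(2^\omega)$, note that the Cantor set
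$2^\omega=\{0,1\}^\omega$, with its usual topology, is a subspace of
$\Gamma$. Define $r:\Gamma\longrightarrow2^\omega$ by letting
$r(x)(n)=1$ exactly when $x$ belongs to the clopen set
$\bigcup_{s\in\{0,1\}^n}[s\conc1]$. Then $r$ is a continuous
retraction, and we take $Ju=u\circ r$ and $Hf=f|_{2^\omega}$.

Finally, the functions $\chi_{[\langle\alpha\rangle]}$,
$\alpha<\kappa_\varnothing$, are at mutual distance $1$. So the density
of $C(K)$ is at least $\kappa_\varnothing$, which we may choose as
large as we wish.
\end{proof}

\section{Further examples}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm-main}. The space
$\Gamma$ is very large, so we first show that
Proposition~\ref{prop-condition} also yields an example of density
$\mathfrak{c}=2^{\aleph_0}$, at the cost of a short diagonalization. The
technique is Sierpi\'nski's. K.~Kucharski \cite{Kuc} has used it to
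obtain a separable compact line $K$ with $C(K)$ not isomorphic to its
square; see also \cite{KKM}.

Let $Q=\mathbb{Q}\cap(0,1)$. For $Q\subseteq A\subseteq(0,1)$, give
$$
I_A=([0,1]\times\{0\})\cup(A\times\{1\})
$$
the topology of the lexicographic order. This space is compact and
zero-dimensional, it has weight $|A|$, and $Q\times\{0\}$ is dense in
it (see \cite[Section~2]{KKM}). By restriction, we regard $C(I_A)$ as a
subspace of $\ell_\infty(Q)$. Each $f\in C(I_A)$ then has a limit at
every point of $(0,1)\setminus A$. If $Q\subseteq A'\subseteq A$ and $f$
also has a limit at every point of $A\setminus A'$, then
$f\in C(I_{A'})$, because $f$ factors through the natural quotient map
$I_A\longrightarrow I_{A'}$.

\begin{theorem}
There is a set $A$ such that $C(I_A)$ is extremely non-complex.
\end{theorem}

\begin{proof}
There are $\mathfrak{c}$ triples $(p,q,(F_r)_{r\in Q})$ in which $p<q$
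belong to $Q$ and each $F_r$ is a function of bounded variation on
$(p,q)$. List them in type $\mathfrak{c}$. At stage $\xi<\mathfrak{c}$,
consider the $\xi$th triple, put
$M_\xi=Q\cup\{a_\eta,b_\eta:\eta<\xi\}$, and choose distinct points
$$
a_\xi\in(p,q)\setminus M_\xi,\qquad b_\xi\in(0,1)\setminus M_\xi.
$$
Whenever possible, choose them so that $r\mapsto F_r(a_\xi)$ has no
limit at $b_\xi$. The set $A=Q\cup\{a_\xi:\xi<\mathfrak{c}\}$ contains
no $b_\xi$, and it meets each $(p,q)$ in $\mathfrak{c}$ points.

Every nonempty clopen subset of $I_A$ contains a clopen interval
$V=[(p,1),(q,0)]$ with $p<q$ in $Q$. By
Proposition~\ref{prop-condition}, it is enough to show that, for such
$V$, no operator $B:C(V)\longrightarrow C(I_A\setminus V)$ is bounded
below.

For $a\in A\cap(p,q)$, let $e_a=\chi_{Q\cap(p,a]}\in C(V)$. For each
$r\in Q$, the function $a\mapsto Be_a(r)$ has variation at most
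$\|B\|$, so it extends to a function $F_r$ of bounded variation on
$(p,q)$. Let $\xi$ be the index of the resulting triple. Since
$b_\xi\notin A$, the function $Be_{a_\xi}$ has a limit at $b_\xi$.
Hence the preferred choice was impossible at stage $\xi$. It follows
that, for each $a\in(A\cap(p,q))\setminus M_\xi$, the function $Be_a$
has a limit at every point of $(0,1)\setminus(M_\xi\cup\{a\})$. It has
one at $a$ too, as it vanishes on $Q\cap(p,q)$. Thus $B$ maps
$\mathfrak{c}$ vectors at mutual distance $1$ into
$C(I_{A\cap M_\xi})$. This space has density less than $\mathfrak{c}$,
so $B$ is not bounded below.
\end{proof}

We end with the result of \cite{KMM} that accounts for the original
examples. The proof follows the one given there, shortened by the use
of Schur's theorem.

\begin{theorem}[\cite{KMM}]
If $K$ is a perfect compact space, then every weak multiplier $T$ on
$C(K)$ satisfies \eqref{eq:square}.
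\end{theorem}

\begin{proof}
From $T^*=g\Id+S$ we get $(T^2)^*=(g\Id)^2+S'$ with $S'$ weakly
compact. Put $\nu_x=(T^2)^*\delta_x$, so that
$$
\nu_x(\{x\})=g(x)^2+S'\delta_x(\{x\})\qquad(x\in K).
$$
The operator $\mu\mapsto(S'\mu(\{y\}))_{y\in K}$ from $C(K)^*$ to
$\ell_1(K)$ is weakly compact, hence compact by Schur's theorem. Given
$\eps>0$, we thus have $\nu_x(\{x\})\geq-\eps$ for all but finitely
many $x$. The set $\{x:\|\nu_x\|>\|T^2\|-\eps\}$ is open and nonempty,
hence infinite, so it contains such a point $x$. Writing
$a=\nu_x(\{x\})$, we conclude that
\begin{equation*}
\|\Id+T^2\|\geq\|\delta_x+\nu_x\|=\|\nu_x\|-|a|+|1+a|
\geq1+\|T^2\|-3\eps.\qedhere
\end{equation*}
\end{proof}

\end{document}
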